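\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fourier integral operators with rough phases: sharp orders and the failure of the Seeger--Sogge--Stein bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Fourier integral operator
\[
T_{\phi,a}f(x)=\int_{\R^n}e^{i\phi(x,\xi)}a(x,\xi)\widehat f(\xi)\,d\xi
\]
when both the amplitude and the phase are merely measurable in $x$. More precisely, $a\in L^\infty S^m_\rho$, and $\phi\in L^\infty\Phi^2$ satisfies the rough non-degeneracy condition of Dos Santos Ferreira and Staubach.

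For $n\geq2$ and $0\leq\rho\leq\frac23+\frac1{3n}$ we find the critical order of $L^p$ boundedness for every $1\leq p\leq\infty$. It is the same as for smooth phases, and $\frac23$ is the largest value of $\rho$ for which this holds in all dimensions. For the remaining $\rho$ and $p\geq2$ we locate the critical order to within $\frac13$.

In the classical case $\rho=1$, the operator is bounded on $L^2$ if $m<-\frac{n-1}6$, in place of the known condition $m<-\frac{n-1}4$. It can be unbounded if $n\geq3$ and $m>-\frac16(n-3+\frac1n)$. Thus the Seeger--Sogge--Stein $L^p$ theorem is false for rough phases in every dimension $n\geq3$, although its Hardy space endpoint remains true.
\end{abstract}

\section{Introduction and main results}

The Fourier integral operator (FIO) with phase $\phi$ and amplitude $a$ acts on a Schwartz function $f$ by
\[
T_{\phi,a}f(x)=\int_{\R^n}e^{i\phi(x,\xi)}a(x,\xi)\widehat f(\xi)\,d\xi .
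\]
The phase $x\cdot\xi$ gives the pseudo-differential operators, and $x\cdot\xi+|\xi|$ gives the wave propagator. We always take $n\geq2$, and every phase is real and positively homogeneous of degree one in $\xi$.

We begin with the classes of amplitudes and phases. Let $m\in\R$ and $0\leq\rho,\delta\leq1$. The H\"ormander class $S^m_{\rho,\delta}$ is defined by the estimates $|\partial_\xi^\alpha\partial_x^\beta a|\leq C_{\alpha,\beta}(1+|\xi|)^{m-\rho|\alpha|+\delta|\beta|}$. The rough class $L^\infty S^m_\rho$ of Kenig--Staubach \cite{KS07} consists of the amplitudes which are measurable in $x$, smooth in $\xi$, and satisfy
\begin{equation}\label{amp}
|\partial_\xi^\alpha a(x,\xi)|\leq A_\alpha(1+|\xi|)^{m-\rho|\alpha|}\qquad\text{for all }\alpha .
\end{equation}
It contains the forbidden class $S^m_{\rho,1}$.

A phase is in $\Phi^2$ if $|\partial_\xi^\alpha\partial_x^\beta\phi|\leq C_{\alpha,\beta}|\xi|^{1-|\alpha|}$ for $|\alpha|+|\beta|\geq2$. It is strongly non-degenerate (SND) if $|\det\nabla_x\nabla_\xi\phi|$ has a positive lower bound. Dos Santos Ferreira--Staubach \cite{FS14} introduced the rough versions of these notions. A phase which is measurable in $x$ and smooth in $\xi\neq0$ is in $L^\infty\Phi^2$ if
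\begin{equation}\label{phase}
|\partial_\xi^\alpha\phi(x,\xi)|\leq B_\alpha|\xi|^{1-|\alpha|}\qquad\text{for }|\alpha|\geq2 .
\end{equation}
It satisfies the rough non-degeneracy condition (RND) if, for some $c_0>0$,
\begin{equation}\label{RND}
|\nabla_\xi\phi(x,\xi)-\nabla_\xi\phi(y,\xi)|\geq c_0|x-y|\qquad\text{for all }x,y\in\R^n,\ \xi\neq0 .
\end{equation}
An SND phase in $\Phi^2$ has both properties \cite[Proposition 1.11]{FS14}.

The basic question is for which orders $m$ these operators are bounded on $L^p$. For smooth phases and classical amplitudes it was answered by Seeger--Sogge--Stein. We quote the global form of their theorem.

\begin{theorema}[\cite{SSS91}; see also \cite{CIS21}]
Let $\phi\in\Phi^2$ be SND and $a\in S^m_{1,0}$. If $1<p<\infty$ and $m\leq-(n-1)|\frac1p-\frac12|$, then $T_{\phi,a}$ is bounded on $L^p$.
\end{theorema}

General H\"ormander classes were treated by Castro--Israelsson--Staubach \cite{CIS21} and Shen--Zhu \cite{SZ23}. Ye--Zhang--Zhu then showed that the Hardy space estimate behind Theorem A needs no regularity of the amplitude in $x$. For $p=1$ their result is the following, where $h^1$ is the local Hardy space of Goldberg \cite{G79}.

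\begin{theoremb}[{\cite[Theorem 1.3]{YZZ24}}]
Let $\phi\in\Phi^2$ be SND and $a\in L^\infty S^m_\rho$ with $m=\rho-n+(n-1)\min\{\rho,\frac12\}$. Then $T_{\phi,a}$ is bounded from $h^1$ to $L^1$.
\end{theoremb}

It is natural to ask what remains when the phase is rough as well. Here the basic result is due to Dos Santos Ferreira--Staubach.

\begin{theoremc}[\cite{FS14}]
Let $\phi\in L^\infty\Phi^2$ satisfy \eqref{RND} and let $a\in L^\infty S^m_\rho$. Then $T_{\phi,a}$ is bounded on $L^2$ if
\[
m<\frac{n(\rho-1)}2-\frac{n-1}4 .
\]
It is bounded on $L^1$ if $m<n(\rho-1)-\frac{n-1}2$, and on $L^\infty$ if $m<\frac{n(\rho-1)}2-\frac{n-1}2$.
\end{theoremc}

Rough FIOs have been revisited several times, sometimes with a measure condition in place of \eqref{RND}; see for instance \cite{DGZ23,DH,HLZ15}. To our knowledge, the best $L^2$ bound so far is the one given by the second dyadic decomposition,
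\[
m<\frac{n(\rho-1)}2-\frac{n-1}{2}\Big(\rho-\frac12\Big)_+ ,
\]
where $t_+=\max\{t,0\}$. This is sharp for $\rho\leq\frac12$. For $\rho=1$ it still reads $m<-\frac{n-1}4$, and we know of no earlier example showing that a rough phase costs anything at all.

Set
\begin{equation}\label{mp}
m_p=\frac{n(\rho-1)}p-
\begin{cases}
(n-1)(2\rho-1)_+\big(\frac1p-\frac12\big),&1\leq p\leq2,\\[3pt]
(n-\rho)\big(\frac12-\frac1p\big),&2\leq p\leq\infty,
\end{cases}
\end{equation}
and
\[
\ell=\Big(\frac{n-1}3-n(1-\rho)\Big)_+ .
\]
For $\rho=1$, $m_p$ is the order in Theorem A. For every $\rho$, $m_1$ is the order in Theorem B. For $p>2$, $m_p$ is the limit as $\delta\to1$ of the order in \cite[Theorem 1.2]{SZ23}. Note that $\ell=0$ exactly when $\rho\leq\frac23+\frac1{3n}$.

By the \emph{critical order} $m^*(n,p,\rho)$ we mean the supremum of all $m$ such that $T_{\phi,a}$ is bounded on $L^p(\R^n)$ for every $a\in L^\infty S^m_\rho$ and every $\phi\in L^\infty\Phi^2$ satisfying \eqref{RND}. Our first main result is the following.

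\begin{theorem}\label{T1}
Let $n\geq2$, $0\leq\rho\leq1$ and $1\leq p\leq\infty$.

{\rm(i)} If $\phi\in L^\infty\Phi^2$ satisfies \eqref{RND} and $a\in L^\infty S^m_\rho$ with
\[
m<m_p-\ell\min\Big\{\frac1p,1-\frac1p\Big\},
\]
then $T_{\phi,a}$ is bounded on $L^p$.

{\rm(ii)} If $m>m_p$, there is $a\in L^\infty S^m_\rho$ such that $T_{\phi,a}$ is unbounded on $L^p$, where $\phi=x\cdot\xi$ or $\phi=x\cdot\xi+|\xi|$.

In particular, if $\rho\leq\frac23+\frac1{3n}$, then $m^*(n,p,\rho)=m_p$ for all $1\leq p\leq\infty$.
\end{theorem}

The second main result shows that for larger $\rho$ rough phases do cause an additional loss, of almost the size allowed by Theorem \ref{T1}.

\begin{theorem}\label{T2}
Let $n\geq3$, $\frac23<\rho\leq1$, $1\leq p\leq\infty$ and
\[
\mu_p=\frac{n(\rho-1)}p-(n-\rho)\Big(\frac12-\frac1p\Big)_+-\frac1p\Big(n-1+\frac1n\Big)\Big(\rho-\frac23\Big)+\frac13 .
\]
There is a phase $\phi\in L^\infty\Phi^2$ satisfying \eqref{RND} such that, for every $m>\mu_p$, $T_{\phi,a}$ is unbounded on $L^p$ for some $a\in L^\infty S^m_\rho$. When $\rho=1$ one can take $a=(1+|\xi|^2)^{m/2}$.
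\end{theorem}

The case $\rho=1$ deserves a separate statement.

\begin{corollary}\label{C1}
If $n\geq3$, then
\[
-\frac{n-1}6\leq m^*(n,2,1)\leq-\frac16\Big(n-3+\frac1n\Big)<0 .
\]
Moreover $m^*(n,p,1)<-(n-1)|\frac1p-\frac12|$ whenever $\frac{4n-4-2/n}{3n-5}<p<n-1+\frac1n$.
\end{corollary}

Theorem A is proved by interpolating an $L^2$ estimate with a Hardy space estimate. For rough phases it is the $L^2$ estimate that breaks down. The other one survives, and so does Theorem B.

\begin{theorem}\label{T3}
Let $n\geq2$ and $0<\rho\leq1$. If $a\in L^\infty S^{m_1}_\rho$ and $\phi\in L^\infty\Phi^2$ satisfies \eqref{RND}, then $\|T_{\phi,a}f\|_{L^1}\leq C\|f\|_{h^1}$.
\end{theorem}

\textbf{Remark 1.} For $2\leq p<\infty$ we have $\mu_p=m_p+\frac13-\frac1p(n-1+\frac1n)(\rho-\frac23)$. This is less than $m_p$ if $\rho>\frac23$ and $n$ is large. Hence, for each such $p$, the identity $m^*(n,p,\rho)=m_p$ holds in all dimensions if and only if $\rho\leq\frac23$.

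\textbf{Remark 2.} We do not obtain the exact critical order when $\rho>\frac23+\frac1{3n}$ and $1<p<\infty$. For $p\geq2$, however, our upper and lower bounds differ by at most $\frac13$ for all $n$ and $\rho$. In particular the coefficient $\frac16$ of $n$ in Corollary \ref{C1} is optimal. Whether rough phases cause any loss in the plane remains open; there we get $-\frac16\leq m^*(2,2,1)\leq0$. Apart from Theorem \ref{T3}, we do not discuss boundedness at the critical order itself.

\textbf{Remark 3.} We claim no novelty for Theorem \ref{T1} when $\rho\leq\frac12$ or $p\in\{1,\infty\}$. Part (ii) concerns smooth phases and is included to make the proof of sharpness complete.

\textbf{Remark 4.} The example behind Theorem \ref{T2} also gives an explicit algebraic submanifold, of large codimension, for which the Mizohata--Takeuchi inequality fails by a power. See Appendix C.

\medskip
Two ideas are essential. The first concerns the kernel of $TT^*$ at frequency $\lambda$. The usual argument linearizes the phase on sectors of angle $\lambda^{-1/2}$. We use instead the much larger angular scale $\lambda^{-1/3}$, on which the phase is essentially quadratic. (This scale is familiar from cubic oscillatory integrals; see e.g.\ Gressman \cite{Gr08}.) The gradient of a quadratic polynomial maps a ball onto a convex set. So \eqref{RND} provides one fixed direction in which we can integrate by parts, however large the Hessian is. As a result the kernel is negligible when $|x-y|\gg\lambda^{-2/3}$.

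The second idea is that the distance $\lambda^{-2/3}$ cannot be reduced. The function $t+t^3$ has no real critical point, and yet $\int e^{i(t+t^3)}dt\neq0$. By inserting this profile along many hyperplanes through the origin, we obtain a large family of phases whose gradients stay apart everywhere, while the corresponding exponentials all correlate with a single function.

Section 2 contains notation and lemmas. Theorem \ref{T1}(i) is proved in Section 3 for $p=2$ and in Section 4 for $p\neq2$, together with Theorem \ref{T3}. Sections 5 and 6 contain the examples. Two routine lemmas are proved in Appendices A and B.

We write $A\lesssim B$ if $A\leq CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. The constant may depend on $n,p,m,\rho,c_0$, on auxiliary parameters such as $\eps$ and $N$, and on finitely many of the $A_\alpha,B_\alpha$. It never depends on the frequency $\lambda$.

\section{Some notations and lemmas}

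We write $B_r(x_0)$ for the open ball with center $x_0$ and radius $r$, and $B_r=B_r(0)$.

By \eqref{RND}, the preimage of a ball of radius $r$ under $x\mapsto\nabla_\xi\phi(x,\xi)$ has diameter at most $2r/c_0$. Hence this map pushes Lebesgue measure forward to a measure with bounded density. That is, uniformly in $\xi\neq0$,
\begin{equation}\label{push}
\int_{\R^n}|g(\nabla_\xi\phi(x,\xi))|\,dx\lesssim\int_{\R^n}|g(y)|\,dy .
\end{equation}

Fix $\Psi_0\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and put $\Psi(\xi)=\Psi_0(\xi)-\Psi_0(2\xi)$. Then $T_{\phi,a}=\sum_{j\geq0}T_j$, where $T_0$ has amplitude $a\Psi_0$ and $T_j$ has amplitude $a(x,\xi)\Psi(2^{-j}\xi)$ for $j\geq1$. The following fact is from \cite{FS14}; a short proof is given in Appendix A.

\begin{lemma}\label{Llow}
$T_0$ is bounded on $L^p$ for $1\leq p\leq\infty$.
\end{lemma}

For $j\geq1$ we use throughout the abbreviations
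\[
\lambda=2^j,\qquad P=\lambda^{1-\rho},\qquad M=\lambda^{1/3},\qquad\theta=\lambda^{-\min\{\rho,1/2\}} .
\]
It is convenient to rescale $T_j$ to frequency one. Put
\begin{equation}\label{S}
Sf(x)=\int_{\R^n}e^{i\varphi(x,\xi)}b(x,\xi)\widehat f(\xi)\,d\xi,
\end{equation}
where $\varphi(x,\xi)=\lambda\phi(x/\lambda,\xi)$ and $b(x,\xi)=\lambda^{-m}a(x/\lambda,\lambda\xi)\Psi(\xi)$. Then $T_jf(x)=\lambda^mS[f(\cdot/\lambda)](\lambda x)$, so
\begin{equation}\label{scale}
\|T_j\|_{p\to p}=\lambda^m\|S\|_{p\to p}.
\end{equation}
The amplitude $b$ is supported in $\frac12\leq|\xi|\leq2$. The phase $\varphi$ satisfies \eqref{RND}, and therefore \eqref{push}, with the same constants. On $U=\{\frac14<|\xi|<4\}$ we have
\begin{equation}\label{resc}
|\partial_\xi^\alpha b|\lesssim P^{|\alpha|}\quad\text{for all }\alpha,\qquad
|\partial_\xi^\alpha\varphi|\lesssim\lambda\quad\text{for }|\alpha|\geq2 .
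\end{equation}

Next we recall the second dyadic decomposition of \cite{SSS91}, with the aperture $\theta$ used in \cite{YZZ24}. There are $O(\theta^{1-n})$ unit vectors $\omega_\nu$ and a partition of unity $\{\psi_\nu\}$ on $\R^n\setminus\{0\}$ with the following properties (see \cite[Chapter IX, \S4]{S93}). Each $\psi_\nu$ is homogeneous of degree $0$ and is supported where $|\xi/|\xi|-\omega_\nu|\leq\theta/4$. The $\omega_\nu$ have mutual distances $\gtrsim\theta$. On $U$ we have $|\partial_{\omega_\nu}^N\partial^\alpha\psi_\nu|\lesssim\theta^{-|\alpha|}$, where $\partial_v=v\cdot\nabla$. Put
\[
z_\nu(x)=\nabla_\xi\varphi(x,\omega_\nu),\qquad
b_\nu(x,\xi)=e^{i(\varphi(x,\xi)-z_\nu(x)\cdot\xi)}b(x,\xi)\psi_\nu(\xi).
\]
The next lemma is a rescaled form of \cite[Lemma 2.3]{YZZ24}. We check in Appendix B that it needs no regularity in $x$.

\begin{lemma}\label{Lsec}
For all $N$ and $\alpha$, $|\partial_{\omega_\nu}^N\partial_\xi^\alpha b_\nu(x,\xi)|\lesssim P^N(\lambda\theta)^{|\alpha|}$.
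\end{lemma}

We shall use two forms of non-stationary phase. They follow by repeated integration by parts, with $|\nabla g|^{-2}\nabla g\cdot\nabla$ and with $(\partial_vg)^{-1}\partial_v$ respectively.

\begin{lemma}\label{Lnsp}
Let $\beta\in C_c^\infty(B_1)$, let $g$ be real and smooth on $B_1$, and let $\Lambda>0$. Suppose that one of the following holds on $B_1$.

{\rm(a)} $|\nabla g|\geq\Lambda$, and $|\partial^\alpha g|\lesssim\Lambda$ for $|\alpha|\geq1$.

{\rm(b)} For some unit vector $v$, $\partial_vg\geq\Lambda$, and $|\partial_v^lg|\lesssim\Lambda$ for $l\geq2$.

\noindent Then $|\int e^{ig}\beta|\lesssim\Lambda^{-N}\|\beta\|_{C^N}$ for every $N$.
\end{lemma}

We also need a special case of Wongkew's theorem on tubular neighborhoods.

\begin{lemma}[\cite{W93}]\label{LW}
Let $Z$ be the zero set of a nonzero real polynomial of degree at most $D$ on $\R^n$, and let $0<\delta\leq r$. Then the $\delta$-neighborhood of $Z\cap B_r(x_0)$ has measure at most $C_{n,D}\,\delta r^{n-1}$.
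\end{lemma}

Finally we prepare the test functions for our examples. Fix a nonzero function $\eta\geq0$ in $C_c^\infty((\frac12,2))$, and define the Schwartz function
\begin{equation}\label{Theta}
\Theta(s)=\int_0^\infty e^{irs}\eta(r)^2r^{n-1}\,dr .
\end{equation}

\begin{lemma}\label{Ltest}
Let $\kappa=0$ if $p\leq2$ and $\kappa=1$ if $p>2$. Define $f_\lambda$ by $\widehat{f_\lambda}(\xi)=e^{-i\kappa(\lambda|\xi|+P|\xi|^2)}\eta(|\xi|)$. Then
\[
\|f_\lambda\|_p\lesssim\lambda^{-(n-\rho)(\frac12-\frac1p)_+}.
\]
\end{lemma}

\begin{proof}
For $\kappa=0$ there is nothing to prove. Let $\kappa=1$. As $\|f_\lambda\|_2\approx1$, it is enough to show that $\|f_\lambda\|_\infty\lesssim\lambda^{-(n-1)/2}P^{-1/2}$. We use polar coordinates $\xi=ru$.

If $|x|\leq\lambda/2$, the phase $rx\cdot u-\lambda r-Pr^2$ has $r$-derivative at most $-\lambda/2$ and second derivative $O(\lambda)$. So $f_\lambda(x)=O(\lambda^{-N})$.

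If $|x|\geq\lambda/2$, the integral over $u\in\Sph^{n-1}$ equals $\sum_\pm e^{\pm ir|x|}\sigma_\pm(r|x|)$, where $\sigma_\pm$ are symbols of order $-\frac{n-1}2$. Van der Corput's lemma for the second derivative in $r$ then gives $|f_\lambda(x)|\lesssim|x|^{-(n-1)/2}P^{-1/2}$.
\end{proof}

\section{Proof of Theorem \ref{T1}(i) when $p=2$}

The main step is an oscillatory integral estimate in which the gradient of the phase may be far smaller than its higher derivatives.

\begin{proposition}\label{Posc}
Let $G$ be real and smooth on $U$, and let $\beta$ be smooth and supported in $\frac12\leq|\xi|\leq2$. Suppose that on $U$
\[
|\nabla G|\geq R,\qquad|\partial^\alpha G|\lesssim\lambda\ \ (|\alpha|\geq2),\qquad|\partial^\alpha\beta|\lesssim P^{|\alpha|}\ \ (|\alpha|\geq0).
\]
Put $I=\int e^{iG}\beta\,d\xi$. Then for every $0<\eps<\frac12$ and every $N$,
\begin{align}
|I|&\lesssim R^{-N}&&\text{if }R\geq\lambda^\eps\max\{P,M\},\label{far}\\
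|I|&\lesssim\lambda^{3\eps}R^{-1}&&\text{if }\lambda^\eps P\leq R\leq\lambda.\label{near}
\end{align}
\end{proposition}

\subsection{Case: $R\geq\lambda^\eps\max\{P,M\}$}

Let $\delta=\frac18\min\{P^{-1},M^{-1}\}$. We have $\delta R\gtrsim\lambda^\eps$ and $\delta R\gtrsim R/\lambda$, so $R\lesssim(\delta R)^{1+1/\eps}$. It therefore suffices to prove $|I|\lesssim(\delta R)^{-N}$ for all $N$, and we may assume that $\delta R$ is large.

By a partition of unity, we split $\beta$ into $O(\delta^{-n})$ pieces supported in balls $B_\delta(\xi_0)$ with $\frac12\leq|\xi_0|\leq2$. After the substitution $\xi=\xi_0+\delta s$, each piece has bounded derivatives in $s$. For $|s|\leq2$ write
\[
G(\xi_0+\delta s)=Q(s)+E(s),
\]
where $Q$ is the Taylor polynomial of degree two at $s=0$. Since $\lambda\delta^3\leq1$, all derivatives of $E$ are $O(1)$. So $e^{iE}$ can be absorbed into the amplitude, and $|\nabla Q|\geq\delta R/2$ for $|s|\leq2$.

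The map $\nabla Q$ is affine. Hence $\nabla Q(\overline{B_2})$ is a compact convex set, at distance at least $\delta R/2$ from the origin. Let $v$ be the unit vector pointing to its nearest point. Then
\[
\partial_vQ(s)\geq\delta R/2\qquad\text{for }|s|\leq2 .
\]
Put $2\Lambda=\partial_vQ(0)\geq\delta R/2$. The affine function $\partial_vQ$ is positive on $B_2$, so its gradient has length at most $\Lambda$. Consequently, on $B_1$,
\[
\partial_vQ\geq\Lambda,\qquad|\partial_v^2Q|\leq\Lambda,\qquad\partial_v^3Q=0 .
\]
By Lemma \ref{Lnsp}(b), each piece contributes $O(\delta^n(\delta R)^{-N})$. Summing over the pieces proves \eqref{far}.

\subsection{Case: $\lambda^\eps P\leq R\leq\lambda$}

Since $|I|\lesssim1$, we may assume that $\lambda$ is large and $R\geq\lambda^{2\eps}$. Put
\[
r=\lambda^{-\eps},\qquad\delta=\lambda^\eps/R ,
\]
so that $\delta\leq\min\{r,P^{-1}\}$. Split $\beta$ as before, into pieces supported in boundedly overlapping balls of radius $\delta$. We sort these balls into $O(r^{-n})$ groups, each contained in a ball $B^*=B_{2r}(\xi_0)\subset U$.

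Fix a group and an integer $D\geq1/\eps$. Write $G=Q+E$ on $B^*$, where $Q$ is the Taylor polynomial of degree $D$ at $\xi_0$. Then
\[
r^{|\alpha|}|\partial^\alpha E|\lesssim\lambda r^{D+1}\leq r\qquad\text{for all }\alpha .
\]
So $e^{iE}$ can again be absorbed into the amplitude at scale $\delta$. Also $|\nabla E|\lesssim1$. Hence $|\nabla Q|\geq R/2$ on $B^*$, and $|\nabla Q|$ varies by $O(\lambda)$ on $B^*$.

Call a ball $B=B_\delta(\xi_1)$ of the group \emph{good} if $\sup_B|\nabla Q|\leq2\inf_B|\nabla Q|$. For such a ball let $g(s)=Q(\xi_1+\delta s)$ and $\Lambda=\delta\inf_B|\nabla Q|\geq\lambda^\eps/2$. Then $\Lambda\leq|\nabla g|\leq2\Lambda$ on $B_1$. All norms on polynomials of degree at most $D$ are equivalent, so $|\partial^\alpha g|\lesssim\Lambda$ on $B_1$ for $|\alpha|\geq1$. By Lemma \ref{Lnsp}(a), the good balls of all groups together contribute $O(\lambda^{-\eps N})$. This is $O(R^{-1})$ for large $N$.

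If $B$ is not good, then $|\nabla Q|$ is not constant, and it takes a value $2^l$, $l\in\Z$, somewhere on $B$. Only $O(\log\lambda)$ such values are taken on $B^*$. Apply Lemma \ref{LW} to the nonzero polynomials $|\nabla Q|^2-4^l$. It shows that the balls of the group which are not good cover a set of measure $O(\delta r^{n-1}\log\lambda)$. On this set we use the trivial bound for the integrand. Summing over the groups, we get
\[
|I|\lesssim R^{-1}+\delta r^{-1}\log\lambda\lesssim\lambda^{3\eps}R^{-1}.
\]
This proves \eqref{near}, and Proposition \ref{Posc} follows.

\subsection{The $L^2$ estimate}

Up to a constant factor, the kernel of $SS^*$ is
\[
K(x,y)=\int e^{i(\varphi(x,\xi)-\varphi(y,\xi))}b(x,\xi)\overline{b(y,\xi)}\,d\xi .
\]
By \eqref{RND} and \eqref{resc}, Proposition \ref{Posc} applies with $R=c_0|x-y|$. We use $|K|\lesssim1$ if $R<\lambda^\eps P$, the estimate \eqref{near} if $\lambda^\eps P\leq R<\lambda^\eps M$, and \eqref{far} otherwise. This gives
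\[
\sup_x\int|K(x,y)|\,dy\lesssim(\lambda^\eps P)^n+\lambda^{3\eps}(\lambda^\eps M)^{n-1}+1 .
\]
Now $|K|$ is symmetric, and $\max\{P^n,M^{n-1}\}=\lambda^{-2m_2+\ell}$. By Schur's test, for every $\eps>0$,
\begin{equation}\label{L2}
\|S\|_{2\to2}\lesssim\lambda^{-m_2+\frac\ell2+\eps}.
\end{equation}
If $m<m_2-\frac\ell2$, then \eqref{scale} and \eqref{L2} show that $\sum_{j\geq1}\|T_j\|_{2\to2}<\infty$. Together with Lemma \ref{Llow}, this proves Theorem \ref{T1}(i) for $p=2$.

\section{Proof of Theorem \ref{T1}(i) when $p\neq2$, and of Theorem \ref{T3}}

\subsection{Case: $p=1$ or $p=\infty$}

Let $S_\nu$ be the operator \eqref{S} with amplitude $b\psi_\nu$. Then
\[
S_\nu f(x)=\int k_\nu(x,z_\nu(x)-y)f(y)\,dy,\qquad k_\nu(x,z)=\int e^{iz\cdot\xi}b_\nu(x,\xi)\,d\xi .
\]
Put
\[
w_\nu(z)=\Big(1+\frac{|z\cdot\omega_\nu|}P+\frac{|z|}{\lambda\theta}\Big)^{n+1},\qquad V=P(\lambda\theta)^{n-1}=\lambda^{-m_1}.
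\]
The integrals of $w_\nu^{-1}$ and $w_\nu^{-2}$ are $O(V)$, and the support of $b_\nu(x,\cdot)$ has measure $O(\theta^{n-1})$. Lemma \ref{Lsec}, combined with integration by parts or with Plancherel's theorem, gives
\[
\|w_\nu k_\nu(x,\cdot)\|_\infty\lesssim\theta^{n-1},\qquad\|w_\nu k_\nu(x,\cdot)\|_2\lesssim\theta^{(n-1)/2}.
\]
We combine the first bound with \eqref{push}, and the second with the Cauchy--Schwarz inequality. The result is
\begin{equation}\label{sector}
\|S_\nu\|_{1\to1}\lesssim\theta^{n-1}\lambda^{-m_1},\qquad
\|S_\nu\|_{\infty\to\infty}\lesssim(\theta^{n-1}V)^{1/2}=\theta^{n-1}\lambda^{-m_\infty}.
\end{equation}
There are $O(\theta^{1-n})$ sectors, so $\|S\|_{p\to p}\lesssim\lambda^{-m_p}$ for $p=1$ and $p=\infty$.

\subsection{Case: $1<p<\infty$}

The number $m_p$ is an affine function of $1/p$ on each side of $p=2$. Interpolating the last bounds with \eqref{L2}, we get
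\[
\|T_j\|_{p\to p}\lesssim\lambda^{m-m_p+\ell\min\{\frac1p,1-\frac1p\}+\eps},\qquad1\leq p\leq\infty .
\]
Summation in $j$ and Lemma \ref{Llow} complete the proof of Theorem \ref{T1}(i).

\subsection{Proof of Theorem \ref{T3}}

We reduce the theorem to a translation invariant inequality, in the spirit of the embeddings for Hardy spaces of FIOs in \cite{Sm98,HPR20}.

Choose smooth functions $\chi_{j,\nu}$ equal to $1$ on the support of $\Psi(\xi/\lambda)\psi_\nu(\xi)$ and supported in slightly larger, boundedly overlapping sectors, with
\[
|\partial_{\omega_\nu}^N\partial^\alpha\chi_{j,\nu}|\lesssim\lambda^{-N}(\lambda\theta)^{-|\alpha|}.
\]
Let $\Delta_{j,\nu}$ be the corresponding Fourier multipliers. Since $m=m_1$, the first estimate in \eqref{sector} gives $\|T_jf\|_1\lesssim\theta^{n-1}\sum_\nu\|\Delta_{j,\nu}f\|_1$. In view of Lemma \ref{Llow}, it remains to show that
\begin{equation}\label{embed}
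\sum_{j\geq1}\theta^{n-1}\sum_\nu\|\Delta_{j,\nu}f\|_1\lesssim\|f\|_{h^1}.
\end{equation}
Each $\Delta_{j,\nu}$ is continuous on $L^1$. By the atomic decomposition \cite{G79} and a translation, we may therefore assume that $f$ is supported in $B_r$, that $\|f\|_2\leq r^{-n/2}$, and that $\int f=0$ if $r<1$.

Let $\lambda r\leq1$. The gradient of the kernel of $\Delta_{j,\nu}$ has $L^1$ norm $O(\lambda)$, so $\|\Delta_{j,\nu}f\|_1\lesssim\lambda r$. These $j$ contribute $O(1)$ to \eqref{embed}.

Let $\lambda r>1$. Put $r'=\max\{r,(\lambda\theta)^{-1}\}$ and $W_\nu(x)=(1+|x\cdot\omega_\nu|/r+|x|/r')^n$. Any number of the derivatives $r^{-1}\partial_{\omega_\nu}$ and $(r')^{-1}\nabla$ applied to $\chi_{j,\nu}$ gives a bounded function. By Plancherel's theorem and the bounded overlap,
\[
\sum_\nu\|W_\nu\Delta_{j,\nu}f\|_2^2\lesssim\sum_{|\alpha|\leq n}r^{-2|\alpha|}\|\partial^\alpha\widehat f\|_2^2\lesssim r^{-n}.
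\]
Since $\|W_\nu^{-1}\|_2^2\lesssim r(r')^{n-1}$, the Cauchy--Schwarz inequality in $x$ and $\nu$ yields
\[
\theta^{n-1}\sum_\nu\|\Delta_{j,\nu}f\|_1\lesssim\Big(\frac{\theta r'}r\Big)^{\frac{n-1}2}=\max\Big\{\theta,\frac1{\lambda r}\Big\}^{\frac{n-1}2}.
\]
As $\rho>0$ and $n\geq2$, the sum of these terms over $\lambda r>1$ is $O(1)$. This proves \eqref{embed}.

\section{Proof of Theorem \ref{T1}(ii)}

Let $\varphi=x\cdot\xi$ or $\varphi=x\cdot\xi+\lambda|\xi|$. Suppose that for each large $j$ we have an amplitude $b_j$ supported in $\{|x|\leq\lambda,\ \frac12\leq|\xi|\leq2\}$, which satisfies \eqref{resc} uniformly in $j$ and for which
\begin{equation}\label{lower}
\|S\|_{p\to p}\gtrsim\lambda^{-m_p}.
\end{equation}
Let $e_1$ be the first coordinate vector. The terms of $a(x,\xi)=\sum_j\lambda^mb_j(\lambda(x-3je_1),\xi/\lambda)$ have disjoint supports in $x$. So $a\in L^\infty S^m_\rho$, and $\|T_{\phi,a}\|_{p\to p}\gtrsim\lambda^{m-m_p}$ for all large $j$. Thus it is enough to prove \eqref{lower}.

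\subsection{Case: $p\geq2$ or $\rho\leq\frac12$}

Take $\kappa$ and $f_\lambda$ from Lemma \ref{Ltest}, and let $\varphi=x\cdot\xi+\kappa\lambda|\xi|$. Put
\[
b(x,\xi)=\mathbf 1_{B_P}(x)\,e^{-ix\cdot\xi+i\kappa P|\xi|^2}\eta(|\xi|).
\]
Then $Sf_\lambda=\int\eta(|\xi|)^2d\xi$ on $B_P$. Hence $\|S\|_{p\to p}\gtrsim P^{n/p}/\|f_\lambda\|_p\gtrsim\lambda^{-m_p}$.

\subsection{Case: $p<2$ and $\rho>\frac12$}

Now $P^2/\lambda\to0$. Take $\varphi=x\cdot\xi+\lambda|\xi|$ and
\[
F=\Big\{(y',y_n):\ y'\in\tfrac\lambda P\Z^{n-1},\ |y'|\leq\tfrac\lambda4,\ y_n\in P\Z,\ |y_n|\leq2\lambda\Big\},
\]
so that $\#F\approx P^{n-2}\lambda$.

Let $|x|\leq\lambda/4$. For each admissible $y'$, let $y_n$ be the largest multiple of $P$ not exceeding $x_n+(\lambda^2-|y'-x'|^2)^{1/2}$. This defines a set $F(x)\subset F$ of $\approx P^{n-1}$ points $y$, each with $||y-x|-\lambda|\leq P$. The first $n-1$ coordinates of $u_y=(y-x)/|y-x|$ are $(y'-x')/\lambda+O(P/\lambda)$. So for large $\lambda$ the directions $u_y$, $y\in F(x)$, are $\frac1{2P}$-separated.

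Fix $\chi\in C_c^\infty((-\frac1{100},\frac1{100}))$ with $\chi(0)=1$, and let $\epsilon_y$, $y\in F$, be independent random signs. Put
\begin{align*}
\widehat f(\xi)&=\eta(|\xi|)\sum_{y\in F}\epsilon_ye^{-iy\cdot\xi},\\
b(x,\xi)&=\mathbf 1_{B_{\lambda/4}}(x)\,\eta(|\xi|)\sum_{y\in F(x)}\epsilon_ye^{i(|y-x|-\lambda)|\xi|}\chi\Big(P^2\Big(1-u_y\cdot\frac\xi{|\xi|}\Big)\Big).
\end{align*}
The terms of $b$ have disjoint supports in $\xi$, so \eqref{resc} holds uniformly in the signs. Since $F$ is $1$-separated, $\|f\|_p\lesssim(\#F)^{1/p}$.

For $x\in B_{\lambda/4}$, the expectation of $Sf(x)$ is $\sum_{y\in F(x)}J(|y-x|)$, where, by polar coordinates,
\[
J(\Lambda)=|\Sph^{n-2}|\int_0^2\Theta(\Lambda s)\chi(P^2s)\big(s(2-s)\big)^{\frac{n-3}2}ds .
\]
As $\lambda\to\infty$ with $\Lambda\approx\lambda$, dominated convergence shows that $\Lambda^{\frac{n-1}2}J(\Lambda)$ tends to a positive multiple of
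\[
\int_0^\infty\Theta(s)s^{\frac{n-3}2}ds=e^{\frac{i\pi(n-1)}4}\,\Gamma\Big(\frac{n-1}2\Big)\int_0^\infty\eta(r)^2r^{\frac{n-1}2}dr\neq0 .
\]
Hence the expectation of $Sf$ has modulus $\gtrsim P^{n-1}\lambda^{-(n-1)/2}$ on $B_{\lambda/4}$. For some choice of signs we therefore have
\[
\|S\|_{p\to p}\gtrsim\frac{P^{n-1}\lambda^{-\frac{n-1}2}\lambda^{\frac np}}{(P^{n-2}\lambda)^{1/p}}
=P^{\frac np}\Big(\frac\lambda{P^2}\Big)^{(n-1)(\frac1p-\frac12)}=\lambda^{-m_p}.
\]
The proof of Theorem \ref{T1} is complete.

\section{Proof of Theorem \ref{T2}}

\subsection{A family of cubic phases}

Let $h(t)=t+t^3$. For $\omega\in\Sph^{n-1}$ and $1\leq c\leq2$ put
\[
\Phi_{\omega,c}(\xi)=c|\xi|\,h\Big(M\omega\cdot\frac\xi{|\xi|}\Big)=c\Big(M\,\omega\cdot\xi+M^3\frac{(\omega\cdot\xi)^3}{|\xi|^2}\Big).
\]
This function is homogeneous of degree one, and
\begin{equation}\label{Phisize}
|\partial^\alpha\Phi_{\omega,c}(\xi)|\lesssim M^3|\xi|^{1-|\alpha|}\qquad\text{for all }\alpha .
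\end{equation}
In the next two lemmas $M$ may be any large real number. The first shows that all the functions $e^{i\Phi_{\omega,c}}$ correlate with one radial function.

\begin{lemma}\label{Lairy}
If $n\geq3$ and $M$ is large, then $\big|\int e^{i\Phi_{\omega,c}(\xi)}\eta(|\xi|)^2d\xi\big|\gtrsim M^{-1}$, uniformly in $\omega$ and $c$.
\end{lemma}

\begin{proof}
In polar coordinates the integral equals
\[
\int_{\Sph^{n-1}}\Theta\big(c\,h(M\omega\cdot u)\big)\,du=\frac{|\Sph^{n-2}|}M\int_{-M}^M\Theta(c\,h(t))\Big(1-\frac{t^2}{M^2}\Big)^{\frac{n-3}2}dt .
\]
Since $|\Theta(c\,h(t))|\lesssim(1+|t|)^{-2}$, the last integral tends to $\int_\R\Theta(c\,h(t))\,dt$, uniformly in $c$. Next,
\[
\lim_{T\to\infty}\int_{-T}^Te^{is(t+t^3)}dt=2\pi(3s)^{-1/3}\operatorname{Ai}\big(s(3s)^{-1/3}\big)=:\mathcal A(s),
\]
uniformly for $\frac12\leq s\leq4$. The Airy function is positive on $[0,\infty)$, so $\mathcal A$ has a positive lower bound on this interval. By \eqref{Theta},
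\[
\int_\R\Theta(c\,h(t))\,dt=\int_0^\infty\mathcal A(cr)\eta(r)^2r^{n-1}dr\gtrsim1 .\qedhere
\]
\end{proof}

The second lemma shows that the gradients nevertheless stay apart.

\begin{lemma}\label{Lsep}
For all $\xi\neq0$, $\omega,\omega'\in\Sph^{n-1}$ and $c,c'\in[1,2]$,
\begin{align}
|\nabla\Phi_{\omega,c}(\xi)-\nabla\Phi_{\omega',c'}(\xi)|&\geq\tfrac1{32}M|\omega-\omega'|,\label{sep1}\\
|\nabla\Phi_{\omega,c}(\xi)-\nabla\Phi_{\omega,c'}(\xi)|&\geq\tfrac14M|c-c'|.\label{sep2}
\end{align}
\end{lemma}

\begin{proof}
The odd function $q=h/h'$ satisfies
\[
q'(t)=\frac{1+3t^4}{(1+3t^2)^2}\in\Big[\frac14,1\Big],
\]
because $4(1+3t^4)-(1+3t^2)^2=3(1-t^2)^2$. So $q_M(s)=q(Ms)/M$ is odd, and both $q_M'(s)$ and $q_M(s)/s$ lie in $[\frac14,1]$.

We may assume $|\xi|=1$. Write $\omega=(\cos\tau)u+(\sin\tau)\xi$, where $u$ is a unit vector orthogonal to $\xi$ and $|\tau|\leq\frac\pi2$. Differentiation gives
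\[
\nabla\Phi_{\omega,c}(\xi)=cMh'(M\sin\tau)\,v(\omega),\qquad v(\omega)=(\cos\tau)u+q_M(\sin\tau)\xi .
\]
Here $v$ is smooth on the sphere and $\frac14\leq|v|\leq1$. As $h'\geq1$, we get \eqref{sep2}, and also $|\nabla\Phi_{\omega,c}|\geq M/4$.

The direction of $\nabla\Phi_{\omega,c}(\xi)$ does not depend on $c$. It is
\[
\mathcal N(\omega)=\frac{v(\omega)}{|v(\omega)|}=(\cos\gamma)u+(\sin\gamma)\xi ,
\]
where $\gamma=\gamma(\tau)\in[-\frac\pi2,\frac\pi2]$ satisfies $\gamma(\pm\frac\pi2)=\pm\frac\pi2$ and
\[
\gamma'(\tau)=\frac{q_M'(\sin\tau)\cos^2\tau+q_M(\sin\tau)\sin\tau}{|v|^2}\geq\frac14,\qquad
\cos\gamma=\frac{\cos\tau}{|v|}\geq\cos\tau .
\]
The metric of the sphere is $d\tau^2+\cos^2\tau\,|du|^2$. So $\mathcal N$ is a smooth bijection of $\Sph^{n-1}$ whose differential multiplies lengths by at least $\frac14$; at the poles $\pm\xi$ this follows by continuity. Its inverse is therefore $4$-Lipschitz for the geodesic distance. Hence
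\[
|\mathcal N(\omega)-\mathcal N(\omega')|\geq\frac1{2\pi}|\omega-\omega'|\geq\frac18|\omega-\omega'| .
\]
Any two nonzero vectors satisfy $|w-w'|^2\geq|w||w'|\,\big|\frac w{|w|}-\frac{w'}{|w'|}\big|^2$. Applied to the two gradients, this gives \eqref{sep1}.
\end{proof}

\subsection{The phase at one frequency}

We now attach parameters $(\omega,c)$ to points $x$. The bound \eqref{sep1} does not see the difference $c-c'$. For this reason we fold the whole range of $c$ into one small cube for each $\omega$.

Since $\rho>\frac23$, we have $M/P=\lambda^{\rho-2/3}\to\infty$. For large $j$ put
\[
C_0=200\sqrt n,\qquad L=\Big\lfloor\Big(\frac M{C_0P}\Big)^{1/n}\Big\rfloor,\qquad A=LP ,
\]
so that $P\leq A\leq M/C_0$. Let $\Omega$ be a maximal $(C_0A/M)$-separated subset of $\Sph^{n-1}$. For $\omega\in\Omega$ let $Q_\omega$ be the half-open cube with side $A$ and center $M\omega/50$. The centers are $4\sqrt nA$-separated, so the cubes are disjoint. Their union $E_j$ lies in $B_M$, and
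\begin{equation}\label{Esize}
|E_j|\approx\Big(\frac MA\Big)^{n-1}A^n\approx P^n\Big(\frac MP\Big)^{n-1+\frac1n}.
\end{equation}

Divide $Q_\omega$ into cubes $Q_{\omega,l}$, $0\leq l<L^n$, of side $P$. Number them so that consecutive cubes share a face. For $x\in Q_{\omega,l}$ let $z(x)$ be the center of $Q_{\omega,l}$, and put
\[
\Phi_x=\Phi_{\omega,c_l},\quad c_l=1+\frac{C_0Pl}M\in[1,2],\qquad
\varphi_j(x,\xi)=(x-z(x))\cdot\xi+\Phi_x(\xi).
\]

\begin{lemma}\label{Lone}
For all $x,x'\in E_j$ and $\xi\neq0$,
\[
|\nabla_\xi\varphi_j(x,\xi)-\nabla_\xi\varphi_j(x',\xi)|\geq|x-x'| .
\]
\end{lemma}

\begin{proof}
Denote the left side by $d$, and let $x\in Q_{\omega,l}$, $x'\in Q_{\omega',l'}$. If the two cubes coincide, then $d=|x-x'|$. In any case $|(x-z(x))-(x'-z(x'))|\leq\sqrt nP$.

If $\omega=\omega'$ and $l\neq l'$, then \eqref{sep2} and the numbering of the cubes give
\[
d\geq50\sqrt nP|l-l'|-\sqrt nP\geq(|l-l'|+\sqrt n)P\geq|x-x'| .
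\]

If $\omega\neq\omega'$, put $s=M|\omega-\omega'|$. Then $\sqrt nP\leq\sqrt nA\leq s/200$. By \eqref{sep1},
\[
d\geq\frac s{32}-\frac s{200}\geq\frac s{50}+\frac s{200}\geq|x-x'| .\qedhere
\]
\end{proof}

\subsection{The global phase}

Let $x_j=(j+\frac12)e_1$. For large $j$, the set $x_j+\lambda^{-1}E_j$ lies in the slab $\{j<x\cdot e_1<j+1\}$. Let $E$ be the union of these sets. Define $\psi(x,\xi)=0$ for $x\notin E$, and
\[
\psi(x_j+\lambda^{-1}x,\xi)=\lambda^{-1}\big(\Phi_x(\xi)-z(x)\cdot\xi\big)\qquad\text{for }x\in E_j .
\]
By \eqref{Phisize} and $M^3=\lambda$, we have $|\partial_\xi^\alpha\psi|\lesssim|\xi|^{1-|\alpha|}$ for all $\alpha$. In particular $|\nabla_\xi\psi|\leq C_1$ for some constant $C_1$. Let $C_2=2+4C_1$, take $\kappa$ from Lemma \ref{Ltest}, and set
\[
\sigma(x)=2\lfloor x\cdot e_1\rfloor+\mathbf 1_E(x),\qquad
\phi(x,\xi)=\big(x+C_2\sigma(x)e_1\big)\cdot\xi+\kappa|\xi|+\psi(x,\xi).
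\]
Clearly $\phi\in L^\infty\Phi^2$. With $y_j=x_j+C_2(2j+1)e_1$ we have
\begin{equation}\label{local}
\phi(x_j+\lambda^{-1}x,\xi)=y_j\cdot\xi+\kappa|\xi|+\lambda^{-1}\varphi_j(x,\xi)\qquad\text{for }x\in E_j .
\end{equation}

We check \eqref{RND}. Suppose first that $\sigma(x)=\sigma(y)$. Then either $x,y\notin E$, or both points belong to the same set $x_j+\lambda^{-1}E_j$. So \eqref{RND} holds with constant $1$: this is trivial in the first case, and follows from \eqref{local} and Lemma \ref{Lone} in the second.

Suppose next that $\sigma(x)>\sigma(y)$. Then $(x-y)\cdot e_1>-1$. So the first coordinate of $x-y+C_2(\sigma(x)-\sigma(y))e_1$ is at least $|(x-y)\cdot e_1|+4C_1$. Therefore
\[
|\nabla_\xi\phi(x,\xi)-\nabla_\xi\phi(y,\xi)|\geq\frac{|x-y|+4C_1}{\sqrt2}-2C_1\geq\frac{|x-y|}{\sqrt2}.
\]
Thus $\phi$ satisfies \eqref{RND} with $c_0=1/\sqrt2$.

\subsection{Unboundedness}

Let $a(x,\xi)=0$ for $x\notin E$, and define
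\[
a(x_j+\lambda^{-1}x,\lambda\xi)=\lambda^me^{-i(x-z(x))\cdot\xi+i\kappa P|\xi|^2}\eta(|\xi|)\qquad\text{for }x\in E_j .
\]
Since $|x-z(x)|\lesssim P$ and $P/\lambda=\lambda^{-\rho}$, we have $a\in L^\infty S^m_\rho$. Take $g_j(y)=f_\lambda(\lambda(y-y_j))$, with $f_\lambda$ from Lemma \ref{Ltest}. By \eqref{local},
\[
T_{\phi,a}g_j(x_j+\lambda^{-1}x)=\lambda^m\int e^{i\Phi_x(\xi)}\eta(|\xi|)^2d\xi\qquad\text{for }x\in E_j .
\]
Lemma \ref{Lairy}, Lemma \ref{Ltest} and \eqref{Esize} now give
\begin{equation}\label{final}
\frac{\|T_{\phi,a}g_j\|_p}{\|g_j\|_p}\gtrsim\frac{\lambda^m|E_j|^{1/p}}{M\|f_\lambda\|_p}\gtrsim\lambda^{m-\mu_p}.
\end{equation}
This is unbounded in $j$ if $m>\mu_p$.

Finally let $\rho=1$, so that $P=1$, and let $a=(1+|\xi|^2)^{m/2}$. We replace $\widehat{f_\lambda}$ by
\[
\lambda^m(1+\lambda^2|\xi|^2)^{-m/2}e^{-i\kappa\lambda|\xi|}\eta(|\xi|)^2 .
\]
This changes $\widehat{f_\lambda}$ by a compactly supported factor which is smooth uniformly in $\lambda$, so Lemma \ref{Ltest} remains valid. For $x\in Q_{\omega,l}$ we now have
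\[
T_{\phi,a}g_j(x_j+\lambda^{-1}x)=\lambda^m\int_{\Sph^{n-1}}\Theta\big(c_l\,h(M\omega\cdot u)+(x-z(x))\cdot u\big)\,du .
\]
At the center of the cube, the integral has modulus $\gtrsim M^{-1}$ by Lemma \ref{Lairy}. Its $x$-gradient is $O(M^{-1})$ on the cube, because $\Theta'$ decays rapidly. So the lower bound $\gtrsim M^{-1}$ persists on a fixed proportion of each cube, and \eqref{final} holds again. Theorem \ref{T2} is proved.

Corollary \ref{C1} follows by putting $\rho=1$ in Theorems \ref{T1}(i) and \ref{T2}. The stated range of $p$ is the set where $\mu_p<m_p$.

\section{Appendix A: proof of Lemma \ref{Llow}}

Put $z(x)=\nabla_\xi\phi(x,e_1)$ and $H(x,\xi)=\phi(x,\xi)-z(x)\cdot\xi$. The gradient $\nabla_\xi H$ vanishes at $e_1$ and is uniformly Lipschitz on the connected set $\Sph^{n-1}$. With Euler's identity, this gives $|\partial_\xi^\alpha H|\lesssim|\xi|^{1-|\alpha|}$ for all $\alpha$. For $\xi\neq0$ write
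\[
e^{iH}a\Psi_0=a\Psi_0+\sum_{l\geq-1}(e^{iH}-1)\,a\Psi_0\,\Psi(2^l\xi).
\]
The inverse Fourier transform of the first term decays rapidly. The $l$-th term is supported in $|\xi|\approx2^{-l}$, and its derivatives of order $k$ are $O(2^{-l+kl})$. So its inverse Fourier transform is $O(2^{-l(n+1)}(1+2^{-l}|z|)^{-n-2})$. Summing in $l$, we see that the kernel of $T_0$ is $O((1+|z(x)-y|)^{-n-1})$. The lemma follows from \eqref{push} and Schur's test.

\section{Appendix B: proof of Lemma \ref{Lsec}}

Fix $x$ and put $H(\xi)=\varphi(x,\xi)-z_\nu(x)\cdot\xi$. By homogeneity, $H$ and $\nabla H$ vanish on the ray through $\omega_\nu$. So do all their derivatives in the direction $\omega_\nu$. The support of $b\psi_\nu$ lies within $O(\theta)$ of this ray. Taylor's formula and \eqref{resc} therefore give, on that support,
\[
|\partial_{\omega_\nu}^NH|\lesssim\lambda\theta^2,\qquad
|\partial_{\omega_\nu}^N\nabla H|\lesssim\lambda\theta,\qquad
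|\partial_{\omega_\nu}^N\partial^\alpha H|\lesssim\lambda\quad(|\alpha|\geq2).
\]
By the definition of $\theta$ we have $1\leq\lambda\theta^2\leq P\leq\lambda\theta$. Hence
\[
|\partial_{\omega_\nu}^N\partial^\alpha H|\lesssim P^N(\lambda\theta)^{|\alpha|}\qquad\text{whenever }N+|\alpha|\geq1 .
\]
The functions $b$ and $\psi_\nu$ are bounded and satisfy the same estimates, since $P\leq\lambda\theta$ and $\theta^{-1}\leq\lambda\theta$. The chain rule and the product rule finish the proof.

\section{Appendix C: the Mizohata--Takeuchi inequality}

The Mizohata--Takeuchi problem asks whether a weighted $L^2$ norm of a Fourier extension operator is controlled by the integrals of the weight over translates of the normal spaces. See \cite{BNS24} for submanifolds of general codimension. For hypersurfaces, Cairo \cite{C25} found a logarithmic loss, and Cairo--Zhang \cite{CZ25} found a power loss for certain hypersurfaces of finite smoothness. Lemmas \ref{Lairy} and \ref{Lsep} give a power loss on an algebraic manifold of higher codimension.

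Let $\mathcal V=\R^n\oplus(\R^n)^{\otimes3}$. For $\frac12\leq|\xi|\leq2$ put $\Sigma(\xi)=(\xi,|\xi|^{-2}\xi^{\otimes3})\in\mathcal V$, and let $\mathcal Eg(X)=\int e^{iX\cdot\Sigma(\xi)}g(\xi)\,d\xi$.

\begin{proposition}
Let $n\geq3$ and let $R$ be large. Suppose that
\[
\int_{\mathcal V}|\mathcal Eg|^2w\leq C(R)\,\|g\|_2^2\,\sup_\pi\int_\pi w
\]
for all $g$ and all $w\geq0$ supported in a ball of radius $R$, where $\pi$ runs over the translates of the normal spaces of $\Sigma$. Then $C(R)\gtrsim R^{(n-2)/3}$.
\end{proposition}

\begin{proof}
Let $R=5M^3$. Let $\omega$ run over a maximal $M^{-1}$-separated subset of $\Sph^{n-1}$, and let $c$ run over $[1,2]\cap M^{-1}\Z$. This gives $\approx M^n$ points $X_{\omega,c}=c(M\omega,M^3\omega^{\otimes3})$, and $X_{\omega,c}\cdot\Sigma=\Phi_{\omega,c}$.

For $Y\in\mathcal V$ let $w_Y$ be the sum of the indicator functions of the unit balls centered at the points $X_{\omega,c}+Y$. The translates of the normal space at $\Sigma(\xi)$ are the level sets of the linear map $X\mapsto\nabla_\xi(X\cdot\Sigma(\xi))$, which has norm $O(1)$. By Lemma \ref{Lsep}, the images of the points $X_{\omega,c}$ under this map are $\frac1{32}$-separated. So each $\pi$ meets $O(1)$ of the balls, and $\int_\pi w_Y\lesssim1$.

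Take $g=\eta(|\xi|)^2$. The function $\mathcal Eg$ has compact Fourier support, so $|\mathcal Eg|^2\lesssim|\mathcal Eg|^2*(1+|\cdot|)^{-N}$. Let $Y$ run over a fixed, sufficiently fine lattice. By Lemma \ref{Lairy},
\[
M^{n-2}\lesssim\sum_{\omega,c}|\mathcal Eg(X_{\omega,c})|^2\lesssim\sum_Y(1+|Y|)^{-N}\int|\mathcal Eg|^2w_Y\lesssim C(R).\qedhere
\]
\end{proof}

\end{document}
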